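\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}

\newcommand{\Del}{\Delta}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\seq}{\subseteq}
\newcommand{\stm}{\setminus}
\newcommand{\est}{\varnothing}
\newcommand{\tauplus}{\stackrel{\tau}{+}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\title[Translation invariance: a short proof]%
  {A short proof of Lev's theorem \\ on translation invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\baselineskip 16pt

\begin{abstract}
Let $p$ be a prime, and let $A,B\subset\Z/p\Z$ satisfy $1<|A|<p/2$,
$B\cap(-B)=\est$, and $0<|B|<10^{-4}|A|/\ln|A|$. We give a short proof that
$|(A+b)\stm A|\ge|B|$ for some $b\in B$. With an unspecified constant in
place of $10^{-4}$, this was shown by Lev for $|B|<\sqrt{p/8}$, and by
Huicochea in general.

The only outside fact used in the proof is Parseval's identity. In
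particular, we need neither Freiman's theorem nor the theorem of Konyagin and
Lev for the integers; the latter follows as a corollary.
\end{abstract}

\maketitle

\section{Background and motivation}

How far a finite subset $A$ of an abelian group is from being invariant under
translation by an element $b$, or by all elements of a finite non-empty set
$B$, is measured by
  $$ \Del_A(b):=|(A+b)\stm A| \quad\text{and}\quad
                                      \mu_A(B):=\max_{b\in B}\Del_A(b). $$
The first of these quantities goes back to Erd\H os and Heilbronn \cite{b:eh}
and to Olson \cite{b:o}. We use three of its properties, all immediate from
the definition.
\begin{itemize}
\item[P1.] There are $2\Del_A(b)$ elements $x$ such that exactly one of $x$
  and $x+b$ lies in $A$. Hence $\Del_A$ is even and, in a finite group, does
  not change if $A$ is replaced by its complement.
\item[P2.] $\Del_A(b'+b'')\le\Del_A(b')+\Del_A(b'')$ for all $b'$ and $b''$.
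\item[P3.] The numbers $r_A(x):=|A\cap(A+x)|=|A|-\Del_A(x)$, with $x$ running
  over the group, add up to $|A|^2$.
\end{itemize}

For a long interval of integers $A$ and $B=\{1,\dotsc,m\}$ one has
$\mu_A(B)=|B|$. Konyagin and Lev proved that this example is extremal whenever
$A$ is larger than $B$ by a logarithmic factor, and that this factor is
necessary.

\begin{theorem}[{\cite[Theorem~1]{b:kl}}]\label{t:kl}
For some absolute constant $c>0$, the inequality $\mu_A(B)\ge|B|$ holds for
all finite sets $A\subset\Z$ and $B\subset\Z_{>0}$ with $|A|>1$ and
$0<|B|<c|A|/\ln|A|$.
\end{theorem}

Lev \cite[Theorem~2]{b:l} carried this over to $\Z/p\Z$ under the extra
hypothesis $|B|<\sqrt{p/8}$, which was later removed by Huicochea \cite{b:h}.
Lev's argument is a reduction to Theorem~\ref{t:kl}, so that a complete proof
along these lines includes the proof in \cite{b:kl}. The reduction itself
requires Freiman's $2.4$-theorem, an estimate of Hamidoune, Llad\'o, and Serra
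\cite{b:hls}, the Cauchy--Davenport inequality, and a lemma on the difference
sets of dense sets of integers.

\section{The main result}

We prove the following statement without using any of the results just listed.

\begin{theorem}\label{t:main}
Let $p$ be a prime, and let $A,B\subset\Z/p\Z$ satisfy $1<|A|<p/2$ and
$B\cap(-B)=\est$. If $0<|B|<10^{-4}|A|/\ln|A|$, then $\mu_A(B)\ge|B|$.
\end{theorem}

This contains \cite[Theorem~2]{b:l}. Apart from the explicit constant, which
we have not tried to optimize, our contribution is the proof and not the
statement.

Like Lev, whose argument draws on \cite{b:kl}, we begin by playing
Properties~P2 and~P3 against the growth of sumsets, in order to place $B$ in a
short progression. For us, however, any progression of length $O(|B|)$ will
do, and this is why no sharp inverse theorem is needed. We then cut the group
into blocks, almost all of which turn out to be nearly contained in $A$ or
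nearly disjoint from it. The main point, which replaces Theorem~\ref{t:kl}, is
Lemma~\ref{l:blocks}. Comparing a block having about $t$ holes with a nearly
empty block gives the required bound up to a loss of $O(t)$, and a bounded
number of blocks with about $t$ holes each pay this loss back. Such blocks are
found by dyadic pigeonholing, which is the only source of the logarithm.

The preliminary steps use familiar devices. Lemma~\ref{l:growth} is the
folklore bound for the diameter of a graph in terms of its minimum degree.
Rectification by means of a large Fourier coefficient is due to Freiman (see
\cite[Chapter~2]{b:n}), and our use of it in Lemma~\ref{l:rect} is close to
that of Green and Ruzsa \cite{b:gr}. Reducing a set of integers modulo its
largest element is also standard; see \cite{b:ls,b:blt}. We have not been able
to consult the text of \cite{b:h}, and make no claim about the method used
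there.

Section~\ref{s:tools} contains three lemmas, from which Theorem~\ref{t:main}
is deduced in Section~\ref{s:proof}. In Section~\ref{s:appl} we recover
Theorem~\ref{t:kl} and Lev's application to restricted sumsets.

\section{The toolbox}\label{s:tools}

We write $hS$ for the set of sums of $h$ elements of $S$, repetitions allowed.
All intervals are intervals of integers, and integers also stand for their
residues modulo $p$. The distance from a real number $\theta$ to the nearest
integer is denoted $\|\theta\|$.

\begin{lemma}\label{l:growth}
Let $S$ be a generating subset of a finite abelian group $G$ with $0\in S=-S$,
and let $h\ge1$ be an integer. Then either $3hS=G$, or $|3hS|\ge h|S|$.
\end{lemma}

\begin{proof}
The Cayley graph defined by $S$ is connected, and $3hS$ is the ball of radius
$3h$ about $0$. If this ball is not all of $G$, then for each $0\le j<h$ there
is a vertex $x_j$ at distance exactly $3j$ from $0$. The elements of $x_j+S$
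are at distance between $3j-1$ and $3j+1$ from $0$, so the $h$ sets $x_j+S$
are disjoint subsets of $3hS$.
\end{proof}

Multiplying $A$ and $B$ by the same non-zero residue, and changing the signs
of some elements of $B$, affects neither the hypotheses nor the conclusion of
Theorem~\ref{t:main}. We call such an operation a \emph{normalization}.

\begin{lemma}\label{l:rect}
Let $p$ be a prime, and let $A,B\subset\Z/p\Z$ have sizes $n$ and $m\ge1$,
where $1000m\le n<p/2$. Suppose that $B\cap(-B)=\est$ and $\mu_A(B)\le m$.
Then, after a normalization, there is an integer $L<10m$ such that
$B\seq[1,L]$ and $\Del_A(d)\le61m$ for all integers $d$ with $|d|<2L$.
\end{lemma}

\begin{proof}
Regard $B$ as a subset of $[1,p)$, and normalize so that $L:=\max B$ is as
small as possible. By minimality, $\gcd B=1$, and for each non-zero residue
$\xi$ there is $b\in B$ with $\|\xi b/p\|\ge L/p$. Put
  $$ S:=B\cup\{0\}\cup(-B)\subset\Z, \qquad
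                          T:=\{x\in\Z/p\Z\colon\Del_A(x)\le n/4\}. $$
Then
\begin{equation}\label{e:T}
  n/9\le|T|\le4n/3.
\end{equation}
Indeed, the upper bound follows from P3, and shows that $T\ne\Z/p\Z$. By P2,
the set $T$ contains the image of $3hS$, where
$h:=\lfloor n/(12m)\rfloor\ge n/(18m)$, so that $|T|\ge2hm\ge n/9$ by
Lemma~\ref{l:growth}.

We first use the lower bound in \eqref{e:T} to compare $L$ with $p$. Let
$\widehat A(\xi):=\sum_{a\in A}e^{2\pi i\xi a/p}$. For $\xi\ne0$, choosing $b$
as above and using $|e^{2\pi i\theta}-1|\ge4\|\theta\|$, we get
  $$ \frac{4L}p\,|\widehat A(\xi)|
       \le \big|(e^{2\pi i\xi b/p}-1)\widehat A(\xi)\big|
       = \big|\widehat{A+b}(\xi)-\widehat A(\xi)\big|
       \le 2\Del_A(b) \le 2m. $$
The Fourier transform of $r_A$ is $|\widehat A|^2$, and for $x\in T$ we have
$r_A(x)-n^2/p\ge 3n/4-n/2=n/4$. Hence, by Parseval's identity applied twice,
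  $$ \frac{n^3}{144} \le \sum_{x\in\Z/p\Z}\Big(r_A(x)-\frac{n^2}p\Big)^2
       = \frac1p\sum_{\xi\ne0}|\widehat A(\xi)|^4
       \le \Big(\frac{mp}{2L}\Big)^2 n. $$
Thus $kL\le p$, where $k:=\lfloor n/(6m)\rfloor\ge n/(7m)$.

Next we use the upper bound in \eqref{e:T} to compare $L$ with $m$. Let
$D\seq[0,L)$ be the set of remainders modulo $L$ of the elements of $30S$.
Since $30S\seq[-30L,30L]$ and $0,\pm L\in S$, we have $D\seq60S$, whence
$\Del_A(d)\le60m$ for all $d\in D$. The integers $d+jL$, with $d\in D$ and
$0\le j<k$, are distinct and lie in $[0,p)$. They all belong to $T$, because
$60m+km\le n/4$. Therefore
  $$ |D|\le\frac{4n}{3k}<10m. $$
The image of $S$ in $\Z/L\Z$ generates this group, as $\gcd B=1$, and has at
least $m$ elements, as $B\seq[1,L]$. Lemma~\ref{l:growth} with $h=10$ thus
forces $D=[0,L)$. It follows that $L<10m$ and that $\Del_A\le60m$ on $[0,L)$.
Since $\Del_A(L)\le m$, Properties P1 and P2 give $\Del_A\le61m$ on
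$(-2L,2L)$.
\end{proof}

The exact bound comes from our last lemma, in which the size of $A$ plays no
role.

\begin{lemma}\label{l:blocks}
Let $A\seq\Z/p\Z$, let $B\seq[1,L]$ have $m$ elements, and let $t$ be an
integer with $0\le 4t<m$. Suppose that $V,W_1,\dotsc,W_{32}$ are pairwise
disjoint blocks of $2L$ consecutive residues each, such that
  $$ |V\cap A|\le2t \quad\text{and}\quad
                       t\le|W_i\stm A|\le2t \quad (1\le i\le32). $$
Then $\mu_A(B)\ge m$.
\end{lemma}

\begin{proof}
Let $f$ be the indicator function of $A$, viewed as a $p$-periodic function on
$\Z$. After a translation, $V=[-2L,0)$ and the $W_i$ are subintervals of
$[0,w)$, where $w:=p-2L$. Let $[u,v)$ be the shortest interval containing all
the $W_i$. For $b\in B$, let $N(b)$ be the number of pairs $\{x,x+b\}$ that
lie within a single block $W_i$ and satisfy $f(x)\ne f(x+b)$.

By P1,
  $$ 2\Del_A(b)=\sum_{-b\le x<p-b}|f(x+b)-f(x)|. $$
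The range of summation contains the disjoint intervals $[-b,u)$, $[u,v-b)$,
and $[v-b,w)$. The second of them contributes at least $N(b)$. For the other
two, telescoping gives
\begin{align*}
  \sum_{-b\le x<u}\big(f(x+b)-f(x)\big)
     &= \sum_{u\le x<u+b}f(x)-\sum_{-b\le x<0}f(x) \ge b-4t, \\
  \sum_{v-b\le x<w}\big(f(x)-f(x+b)\big)
     &= \sum_{v-b\le x<v}f(x)-\sum_{w\le x<w+b}f(x) \ge b-4t,
\end{align*}
since each of $[u,u+b)$ and $[v-b,v)$ lies in one of the $W_i$, while
$[-b,0)\seq V$ and $[w,w+b)\seq V+p$. Consequently,
\begin{equation}\label{e:cross}
  2\Del_A(b)\ge2(b-4t)+N(b).
\end{equation}

Let $C$ consist of the $4t+1$ largest elements of $B$; each of them is at
least $m-4t$. There are at least $32t$ \emph{holes}, that is, elements of the
sets $W_i\stm A$. If $x$ is a hole in $W_i$, then one of the sets $x+C$ and
$x-C$ is contained in $W_i$, because $C\seq[1,L]$. This set contains at most
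$2t$ holes, and hence more than $|C|/2$ elements of $A$. As each pair counted
by $N(b)$ contains just one hole, we obtain
  $$ \sum_{b\in C}N(b)\ge32t\cdot\frac{|C|}2. $$
Choose $b\in C$ with $N(b)\ge16t$. Then \eqref{e:cross} yields
$2\Del_A(b)\ge2(m-8t)+16t=2m$.
\end{proof}

\section{Proof of Theorem~\ref{t:main}}\label{s:proof}

Write $n:=|A|$ and $m:=|B|$, so that $n>10^4m\ln n>1000m$, and suppose that
$\mu_A(B)<m$. Normalize $A$ and $B$, and choose $L$, as in Lemma~\ref{l:rect};
thus $m\le L<10m$. Cut $\Z/p\Z$ into blocks of $2L$ consecutive residues,
leaving fewer than $2L$ residues over, and define the \emph{defect} of a block
$W$ to be
  $$ \delta(W):=\min\{|W\cap A|,\,|W\stm A|\}. $$
Counting the pairs $(a,a+d)$ within a block that have $a\in A$ and
$a+d\notin A$, we find that
  $$ L\sum_W\delta(W) \le \sum_W|W\cap A|\,|W\stm A|
                      \le \sum_{|d|<2L}\Del_A(d) \le 4L\cdot61m. $$
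So the defects add up to at most $244m$.

Call a block $W$ \emph{dense} if $|W\stm A|<m/4$, and \emph{sparse} if
$|W\cap A|<m/4$. At most $976$ blocks are neither, and the sparse blocks
together contain at most $244m$ elements of $A$. If $K$ is the number of dense
blocks then, allowing for the residues left over,
  $$ n\le2L(K+977)+244m<20m(K+1000). $$
Hence $K>500\ln n-1000>64\ln n$. The complement of $A$ has more than $n$
elements, so the same count shows that there are more than $64\ln n$ sparse
blocks.

Define the \emph{level} of a dense or sparse block $W$ to be $0$ if
$\delta(W)=0$, and the largest power of $2$ not exceeding $\delta(W)$
otherwise. A block of level $t$ satisfies $t\le\delta(W)\le2t$ and $4t<m$. The
number of possible levels is at most $1+\log_2m<2\ln n$. Consequently, some
$32$ dense blocks have a common level $t$, and some $32$ sparse blocks have a
common level $t'$.

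If $t'\le t$, we apply Lemma~\ref{l:blocks} to $A$, taking these dense blocks
as the $W_i$ and one of these sparse blocks as $V$. If $t<t'$, we apply it to
the complement of $A$, with $t'$ in place of $t$ and the two kinds of blocks
interchanged. In view of P1, either case gives $\mu_A(B)\ge m$, contrary to
our assumption. \qed

\section{Applications: the integers and restricted sumsets}\label{s:appl}

Theorem~\ref{t:kl} follows with $c=10^{-4}$. Indeed, reduction modulo a
sufficiently large prime $p$ preserves $|A|$, $|B|$, and $\Del_A(b)$ for all
$b\in B$, and the reduced sets satisfy the hypotheses of Theorem~\ref{t:main}.

Next, for a map $\tau\colon B\to A$, let $A\tauplus B$ be the set of sums
$a+b$ with $b\in B$ and $a\in A\stm\{\tau(b)\}$. Lev's deduction in
\cite[Section~5]{b:l} now gives the following explicit statement.

\begin{theorem}
Let $p$ be a prime, and let $A,B\subset\Z/p\Z$ satisfy $1<|A|<p/2$ and
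$0<|B|<10^{-4}|A|/\ln|A|$. Then $|A\tauplus B|\ge|A|+|B|-3$ for every map
$\tau\colon B\to A$.
\end{theorem}

\begin{proof}
The case $|B|=1$ is trivial, so let $|B|\ge2$. The Cauchy--Davenport
inequality \cite[Theorem~2.2]{b:n} states that
$|X+Y|\ge\min\{p,|X|+|Y|-1\}$ for non-empty $X,Y\seq\Z/p\Z$. Thus the
symmetric set $B-B$ has at least $2|B|-1$ elements, and contains a set $C$ of
size $|B|-1$ with $C\cap(-C)=\est$. Theorem~\ref{t:main}, applied to $A$ and
$C$, provides $b_1,b_2\in B$ such that
  $$ |(A+b_1)\cup(A+b_2)|=|A|+\Del_A(b_1-b_2)\ge|A|+|B|-1. $$
Every element of this union other than $\tau(b_1)+b_1$ and $\tau(b_2)+b_2$
lies in $A\tauplus B$.
\end{proof}

\begin{thebibliography}{HLS}

\bibitem[BLT]{b:blt}
B.~Bollob\'as, I.~Leader, and M.~Tiba, \emph{Large sumsets from small
subsets}, Israel J. Math. (2025); arXiv:2204.07559.

\bibitem[EH]{b:eh}
P.~Erd\H os and H.~Heilbronn, \emph{On the addition of residue classes mod
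$p$}, Acta Arith. \textbf{9} (1964), 149--159.

\bibitem[GR]{b:gr}
B.~Green and I.~Z.~Ruzsa, \emph{Sets with small sumset and rectification},
Bull. London Math. Soc. \textbf{38} (2006), 43--52.

\bibitem[HLS]{b:hls}
Y.~O.~Hamidoune, A.~S.~Llad\'o, and O.~Serra, \emph{On complete subsets of the
cyclic group}, J. Combin. Theory Ser.~A \textbf{115} (2008), 1279--1285.

\bibitem[H]{b:h}
M.~Huicochea, \emph{On the number of popular differences in $\Z/p\Z$},
J. Number Theory \textbf{214} (2020), 202~ff.

\bibitem[KL]{b:kl}
S.~V.~Konyagin and V.~F.~Lev, \emph{On the number of popular differences},
Israel J. Math. \textbf{176} (2010), 269--283.

\bibitem[L]{b:l}
V.~F.~Lev, \emph{Translation invariance in groups of prime order}, J. Number
Theory \textbf{131} (2011), 1827--1832.

\bibitem[LS]{b:ls}
V.~F.~Lev and P.~Y.~Smeliansky, \emph{On addition of two distinct sets of
integers}, Acta Arith. \textbf{70} (1995), 85--91.

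\bibitem[N]{b:n}
M.~B.~Nathanson, \emph{Additive Number Theory: Inverse Problems and the
Geometry of Sumsets}, Graduate Texts in Mathematics \textbf{165}, Springer,
1996.

\bibitem[O]{b:o}
J.~E.~Olson, \emph{An addition theorem modulo $p$}, J. Combin. Theory
\textbf{5} (1968), 45--52.

\end{thebibliography}

\end{document}
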